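# Frobenius splitting of valuation rings: defect, ascent, and Abhyankar centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta proved that Abhyankar valuation rings of function fields over $F$-finite fields are Frobenius split, and asked whether any others are. We prove that there are no others. More generally, a valuation ring of any rank with $F$-finite fraction field $K$ is Frobenius split if and only if $K/K^p$ is defectless. We also remove all hypotheses on the ground field from Datta's theorem, in two stronger forms. Frobenius splitting ascends along every finitely generated Abhyankar extension of valued fields. It also holds whenever the valuation has a Noetherian Abhyankar center carrying a nonzero $p^{-1}$-linear map.

## 1. Introduction

All rings have characteristic $p>0$. Throughout, $(K,v)$ is a valued field of arbitrary rank, with valuation ring $(V,\mathfrak m)$, value group $\Gamma$ and residue field $\kappa$. A subfield $F$ has value group $\Gamma_F$ and residue field $\kappa_F$. A domain $R$ is *Frobenius split* if there is an $R^p$-linear map $R\to R^p$ with $1\mapsto1$. It is *$F$-finite* if it is finite over $R^p$.

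Write $\operatorname{rr}$ for rational rank. Every subfield $k\subseteq K$ satisfies
$$\operatorname{rr}(\Gamma/\Gamma_k)+\operatorname{trdeg}(\kappa/\kappa_k)\le \operatorname{trdeg}(K/k) \tag{1}$$
by [B, VI, §10.3]. A finitely generated extension $K/k$ is *Abhyankar* if equality holds. A *valuation of a function field $K/k$* is understood to be trivial on $k$.

A *center* of $v$ is a Noetherian local domain $(R,\mathfrak n,\kappa_R)$ with fraction field $K$ that is dominated by $V$. Abhyankar [A, Theorem 1] proved that
$$\operatorname{rr}\Gamma+\operatorname{trdeg}(\kappa/\kappa_R)\le\dim R. \tag{2}$$
He also proved that in case of equality $\Gamma$ is free of finite rank and $\kappa/\kappa_R$ is finitely generated. We then call $R$ an *Abhyankar center*.

For subfields $F\subseteq L$ of $K$, put
$$\langle L:F\rangle=[\Gamma_L:\Gamma_F]\,[\kappa_L:\kappa_F].$$
We call a finite extension $L/F$ *defectless* if $\langle L:F\rangle=[L:F]$. We call $K/K^p$ defectless if each finite subextension $L/K^p$ is. A family $(e_i)$ of nonzero elements is *orthogonal* over $F$ if $v(\sum a_ie_i)=\min v(a_ie_i)$ for all finite sums with $a_i\in F$.

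### Previously known results

* **Abhyankar valuations.** Datta [D] proved that Abhyankar valuation rings of function fields over perfect fields are Frobenius split. The published version allows $F$-finite ground fields. The proof uses local monomialization, due to Knaf–Kuhlmann and Cutkosky.
* **Defect.** Datta also showed that $V$ is not split if $K\neq K^p$ and $\langle K:K^p\rangle=1$. He left intermediate defect open. He asked whether a non-Abhyankar valuation ring of an $F$-finite function field can be split, and whether his theorem extends to $F$-finite Abhyankar centers with mild singularities [D, §5].
* **Discrete valuation rings.** Extending work of Datta–Smith [DS], Datta–Murayama [DM1] proved that a split DVR is excellent. They proved the converse when $[K:K^p]$ is countable or the DVR is essentially of finite type over a complete local ring. They also constructed excellent DVRs that are not split [DM2].
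* **Complete fields of rank one.** Yu [Y] proved that a one-dimensional analytic extension of an algebraically closed complete field has split valuation ring exactly when it is of type 2 or 3, the Abhyankar cases. The revised version of [Y] also treats higher dimensions. Theorem A below overlaps with his work on these fields, and we claim no priority there.

### New results

**Theorem A.**

1. *If $V$ is Frobenius split, then $K/K^p$ is defectless.*
2. *Suppose that (a) $[K:K^p]$ is at most countable, or (b) $K$ is countably generated over a trivially valued subfield. If $K/K^p$ is defectless, then $K$ has an orthogonal basis over $K^p$, and $V$ is Frobenius split.*

*In particular, if $K$ is $F$-finite, then*
$$V\text{ is Frobenius split}\iff[\Gamma:p\Gamma]\,[\kappa:\kappa^p]=[K:K^p].$$

**Theorem B.** *Let $K/k$ be a finitely generated extension of valued fields.*

1. *If $V\cap k$ is Frobenius split and $K/k$ is Abhyankar, then $V$ is Frobenius split. This includes all finite extensions, with or without defect.*
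2. *Conversely, if $k$ is $F$-finite and $V$ is Frobenius split, then $V\cap k$ is Frobenius split and $K/k$ is Abhyankar.*

**Theorem C.** *Let $R$ be a center of $v$.*

1. *Suppose $R$ is an Abhyankar center and $\varphi:R\to R^p$ is a nonzero $R^p$-linear map, extended $K^p$-linearly to $K$. Then there is $c\in R$ with $\varphi(c)\ne0$ such that $x\mapsto\varphi(cx)/\varphi(c)$ is a Frobenius splitting of $V$.*
2. *In particular, $V$ is Frobenius split if $R$ is an Abhyankar center that is Frobenius split or essentially of finite type over a complete Noetherian local ring.*
3. *If $R$ is $F$-finite, then $V$ is Frobenius split if and only if $R$ is an Abhyankar center.*

For function fields we obtain a complete answer.

**Corollary D.** *Let $K/k$ be a function field over an arbitrary field $k$.*

1. *Every Abhyankar valuation ring of $K/k$ is Frobenius split.*
2. *A valuation ring of $K/k$ is Frobenius split if and only if $K/K^p$ is defectless for that valuation.*
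3. *The Frobenius split valuation rings of $K/k$ are exactly the Abhyankar ones if and only if $k$ is $F$-finite or $\operatorname{trdeg}(K/k)\le1$.*

Corollary D(3) and Theorem C answer the two questions of Datta quoted above. The proofs do not use local uniformization.

The passage from an orthogonal basis to a splitting is the computation in [D, §3]. For $F$-finite $K$, the new content of Theorem A is therefore the necessity of defectlessness. Theorem B(1) is an analogue for splittings of Kuhlmann's generalized stability theorem [K], which we do not use.

## 2. Contractions and duality

### Orthogonality

Let $\operatorname{gr}K=\bigoplus_{\gamma\in\Gamma}\{v\ge\gamma\}/\{v>\gamma\}$, and write $\operatorname{in}(x)$ for the initial form of $x\neq0$. For a subfield $F$, every nonzero homogeneous element of $\operatorname{gr}F$ is invertible. Hence graded $\operatorname{gr}F$-modules are free, and homogeneous independent families extend to homogeneous bases. The rank of $\operatorname{gr}L$ over $\operatorname{gr}F$ is $\langle L:F\rangle$.

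We use the following standard facts freely (see [BCK] for background).

* A family is orthogonal over $F$ if and only if its initial forms are independent over $\operatorname{gr}F$. For units of $V$, this means that their residues are independent over $\kappa_F$.
* We have $\langle L:F\rangle\le[L:F]$, and both sides are multiplicative in towers.
* A finite extension is defectless if and only if it has an orthogonal basis. Every orthogonal family in it then extends to an orthogonal basis.
* In a tower, products of orthogonal bases form an orthogonal basis.

### Contractions

A *contraction* $L\to F$ is an $F$-linear map $\rho$ with $\rho(1)=1$ and $v(\rho(x))\ge v(x)$ for all $x\in L$. Contractions compose.

If $L/F$ has an orthogonal basis, then a contraction exists: divide the basis by one of its members, and take the coefficient of $1$.

**Lemma 1.**

1. *An $F$-linear map $\rho:K\to F$ with $\rho(1)=1$ and $\rho(\mathfrak m)\subseteq\mathfrak m$ is a contraction.*
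2. *$V$ is Frobenius split if and only if there is a contraction $K\to K^p$.*

*Proof.* (1) If $v(\rho(x))<v(x)$, then $x/\rho(x)$ lies in $\mathfrak m$ and maps to $1$, a contradiction.

(2) A contraction maps $V$ into $V\cap K^p=V^p$, so it gives a splitting. Conversely, let $\varphi$ be a splitting, extended $K^p$-linearly to $K$. We may assume $\mathfrak m\ne0$.

Suppose $\mathfrak m$ is not principal. Given $\gamma>0$ in $\Gamma$, choose $0<\delta<\gamma$. Then $\gamma'=\min(\delta,\gamma-\delta)$ satisfies $0<2\gamma'\le\gamma$. Iterating, we see that every $x\in\mathfrak m$ lies in $t^pV$ for some $t\in\mathfrak m$. Thus $\varphi(\mathfrak m)\subseteq\mathfrak m$, and (1) applies.

Suppose $\mathfrak m=tV$. Since $\varphi(V)\not\subseteq\mathfrak m$ and $\varphi(t^pV)\subseteq\mathfrak m$, there is $i\ge0$ with $\varphi(t^iV)\not\subseteq\mathfrak m$ and $\varphi(t^{i+1}V)\subseteq\mathfrak m$. Choose $c\in t^iV$ with $\varphi(c)$ a unit. Then (1) applies to $x\mapsto\varphi(cx)/\varphi(c)$. ∎

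The next lemma is the key to Theorems A and B.

**Lemma 2.** *Let $\rho:K\to F$ be a contraction, and let $F\subseteq L\subseteq K$ with $[L:F]<\infty$. Then $L/F$ is defectless, and there is a contraction $K\to L$.*

*Proof.* Put $m=\langle L:F\rangle$. Choose $e_1,\dots,e_m\in L$ whose initial forms are a basis of $\operatorname{gr}L$ over $\operatorname{gr}F$. We claim that
$$v(x)=\min_i\big(v(\rho(xe_i))-v(e_i)\big)\qquad\text{for all }x\in L. \tag{3}$$

The inequality $\le$ holds because $\rho$ is a contraction. For the reverse inequality, let $x\ne0$. Expanding $\operatorname{in}(x^{-1})$ in our basis gives
$$x^{-1}=\sum_i a_ie_i+y,\qquad a_i\in F,\quad v(a_ie_i)\ge -v(x),\quad v(y)>-v(x).$$
Multiply by $x$ and apply $\rho$:
$$1=\sum_i a_i\rho(xe_i)+\rho(xy).$$
The last term has positive value, so $v(a_i\rho(xe_i))\le0$ for some $i$. For this $i$,
$$v(\rho(xe_i))-v(e_i)\le -v(a_ie_i)\le v(x).$$
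This proves (3).

By (3), the $F$-linear map $L\to F^m$, $x\mapsto(\rho(xe_i))_i$, is injective. Hence $[L:F]\le m$, and $L/F$ is defectless.

The $F$-bilinear form $\rho(xy)$ on $L$ is nondegenerate. So for each $z\in K$ there is a unique $\pi(z)\in L$ such that
$$\rho(\pi(z)y)=\rho(zy)\qquad\text{for all }y\in L.$$
By uniqueness, $\pi$ is $L$-linear and $\pi(1)=1$. Finally, (3) gives
$$v(\pi(z))=\min_i\big(v(\rho(ze_i))-v(e_i)\big)\ge v(z).\qquad∎$$

## 3. Proof of Theorem A

Part (1) follows at once from Lemmas 1 and 2. For part (2) we need two elementary lemmas. A *reduced monomial* is one in which all exponents lie in $\{0,\dots,p-1\}$.

**Lemma 3.** *Let $k\subseteq E$ be fields, $B$ a $p$-basis of $k$, and $T\subseteq E$ a finite (respectively countable) set. There is a finite (respectively countable) set $C\subseteq B$ such that the reduced monomials in $B\setminus C$ are linearly independent over $k^p(T)$.*

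*Proof.* The kernel of the evaluation map $k[X_t:t\in T]\to E$ is finitely (respectively countably) generated. Choose $C$ so that $k_0=k^p(C)$ contains the coefficients of such a generating set. Then $k\otimes_{k_0}k_0[T]\to k[T]$ is an isomorphism, so $k$ and $k_0(T)$ are linearly disjoint over $k_0$. The reduced monomials in $B\setminus C$ are a basis of $k$ over $k_0$. ∎

**Lemma 4.** *If $L$ is countably generated over a trivially valued subfield $F$, then $\kappa_L$ is countably generated over $F$.*

*Proof.* Write $L=\operatorname{Frac}A$, where $A$ is an $F$-algebra of countable dimension. A maximal $F$-orthogonal family $(g_i)$ in $A$ is countable. For $0\ne a\in A$, maximality shows that $\operatorname{in}(a)$ is an $F$-linear combination of those $\operatorname{in}(g_i)$ that have degree $v(a)$. Therefore $\kappa_L$ is generated over $F$ by the residues of the quotients $g_i/g_j$ with $v(g_i)=v(g_j)$. ∎

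*Proof of Theorem A(2).* By Lemma 1, it suffices to construct an orthogonal basis of $K/K^p$.

Any intermediate field $L$ of countable degree over $K^p$ is an increasing union of a sequence of finite extensions of $K^p$. These are defectless, so we can extend an orthogonal basis from each to the next. Thus $L$ has an orthogonal basis over $K^p$. This settles case (a).

In case (b), write $K=k(G)$ with $G$ countable and $k$ trivially valued. Regard $k$ also as a subfield of $\kappa$, and fix a $p$-basis $B$ of $k$. Put $L_0=k^p(G)$, which contains $K^p$.

Suppose $L_n$ has been constructed and is countably generated over $k^p$. By Lemmas 3 and 4, there is a countable $C_n\subseteq B$ such that the reduced monomials in $B\setminus C_n$ are independent over $\kappa_{L_n}$. Put $L_{n+1}=L_n(C_n)$. Finally, set
$$L=\bigcup_nL_n,\qquad B'=B\setminus\bigcup_nC_n.$$

The reduced monomials in $B'$ are independent over $\kappa_L=\bigcup_n\kappa_{L_n}$, so they are orthogonal over $L$. They span $K$ over $L$, because $K=L(B')$ and $K^p\subseteq L$. Thus they form an orthogonal basis of $K/L$. Since $[L:K^p]$ is at most countable, $L/K^p$ also has an orthogonal basis. The products give an orthogonal basis of $K/K^p$. ∎

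## 4. Proof of Theorem B

### Part (1) for finite extensions

Let $d=[K:k]<\infty$ and $\delta=\langle K:k\rangle$. By Lemma 1, there is a contraction $k\to k^p$.

Choose a $k$-basis $w_1=1,w_2,\dots,w_d$ of $K$ such that $\operatorname{in}(w_1),\dots,\operatorname{in}(w_\delta)$ is a basis of $\operatorname{gr}K$ over $\operatorname{gr}k$. Let $k_0\subseteq k$ be generated over $k^p$ by the structure constants of this $k$-basis. Then $h=[k_0:k^p]$ is finite, and
$$N=\bigoplus_{i=1}^d k_0w_i$$
is a field with $K=k\otimes_{k_0}N$. It contains $K^p=\sum_i k^pw_i^p$. Since $[N:k^p]=dh$ and $[K^p:k^p]=d$, we have $[N:K^p]=h$.

Lemma 2 gives $\langle k_0:k^p\rangle=h$ and a contraction $\pi:k\to k_0$. Frobenius gives $\langle K^p:k^p\rangle=\delta$. Moreover $\langle N:k_0\rangle\ge\delta$, because $w_1,\dots,w_\delta$ are orthogonal over $k_0$. Therefore
$$\delta h\le\langle N:k_0\rangle\, h=\langle N:k^p\rangle=\langle N:K^p\rangle\,\delta\le h\delta.$$
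Equality holds throughout, which has two consequences:

* (i) $N/K^p$ is defectless, so there is a contraction $N\to K^p$.
* (ii) $\operatorname{in}(w_1),\dots,\operatorname{in}(w_\delta)$ is a basis of $\operatorname{gr}N$ over $\operatorname{gr}k_0$.

By (ii), the map $\operatorname{gr}k\otimes_{\operatorname{gr}k_0}\operatorname{gr}N\to\operatorname{gr}K$ is an isomorphism. Hence every family in $k$ that is orthogonal over $k_0$ is orthogonal over $N$.

We now show that $\Pi=\pi\otimes\operatorname{id}_N:K\to N$ is a contraction. Let $z=\sum a_iw_i$ with $a_i\in k$. By Lemma 2 applied to $\pi$, the finite extension $k_0(a_1,\dots,a_d)/k_0$ has an orthogonal basis $(u_j)$. Write $z=\sum u_jn_j$ with $n_j\in N$. Since $(u_j)$ is orthogonal over $N$,
$$v(\Pi(z))=v\Big(\sum_j\pi(u_j)n_j\Big)\ge\min_jv(u_jn_j)=v(z).$$
Composing $\Pi$ with the contraction in (i) gives a contraction $K\to K^p$. So $V$ is split.

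### Part (1) in general

Put $r=\operatorname{rr}(\Gamma/\Gamma_k)$, $s=\operatorname{trdeg}(\kappa/\kappa_k)$ and $n=\operatorname{trdeg}(K/k)$, so that $n=r+s$. Choose $z_1,\dots,z_r\in K^\times$ with values rationally independent modulo $\Gamma_k$. Choose units $z_{r+1},\dots,z_n$ with residues algebraically independent over $\kappa_k$.

The monomials $z^\alpha$, $\alpha\in\mathbb N^n$, are orthogonal over $k$ [B, VI, §10.3, Theorem 1]. In particular, $K/k(z)$ is finite.

Given a contraction $\rho:k\to k^p$, define
$$\sigma\Big(\sum_\alpha a_\alpha z^\alpha\Big)=\sum_{\alpha\in p\mathbb N^n}\rho(a_\alpha)z^\alpha.$$
This map $k[z]\to k[z]^p$ is $k[z]^p$-linear and fixes $1$. By orthogonality, it does not decrease values. The formula $\sigma(f/g^p)=\sigma(f)/g^p$ extends it to a contraction $k(z)\to k(z)^p$. Now apply the finite case to $K/k(z)$.

### Part (2)

Define $r,s,n$ as above, so that $r+s\le n$ by (1). We first recall why
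$$\langle K:K^p\rangle\le p^{r+s}\langle k:k^p\rangle. \tag{4}$$

A finite $\kappa^p$-independent family in $\kappa$ lies in a finitely generated subextension $E/\kappa_k$ and is independent over $E^p$. Its size is therefore at most $[E:E^p]\le p^s[\kappa_k:\kappa_k^p]$.

Similarly, a finite set of elements of $\Gamma$ that are distinct modulo $p\Gamma$ lies in a subgroup $G$ finitely generated over $\Gamma_k$. This $G$ has a finite-index subgroup $H\cong\Gamma_k\oplus\mathbb Z^{r'}$ with $r'\le r$. As $G$ is torsion-free, $[G:pG]=[H:pH]\le p^r[\Gamma_k:p\Gamma_k]$. This proves (4).

If $k$ is $F$-finite and $V$ is split, then Theorem A and (4) give
$$p^n[k:k^p]=[K:K^p]=\langle K:K^p\rangle\le p^{r+s}\langle k:k^p\rangle\le p^n[k:k^p].$$
Hence $r+s=n$ and $k/k^p$ is defectless. By Theorem A, $V\cap k$ is split. ∎

## 5. Proof of Theorem C

Let $\varphi:K\to K^p$ be a nonzero $K^p$-linear map. Say that $\varphi$ *attains its norm* if
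$$\{v(\varphi(x))-v(x):\varphi(x)\ne0\}$$
has a least element. The least element is attained at $c$ exactly when
$$\varphi_c(x):=\varphi(cx)/\varphi(c)$$
is a contraction. Multiplying $c$ by a nonzero $p$-th power does not change $\varphi_c$. Related quantities underlie Canton's log discrepancies [C].

For a Noetherian domain $R$ with fraction field $K$, say that $\varphi$ is *bounded on $R$* if $\varphi(R)$ is a finitely generated $R^p$-module. Boundedness has two permanence properties.

* It passes from $\varphi$ to $\varphi_c$. Indeed, if $c=a/b^p$ with $a,b\in R$, then $\varphi(cR)\subseteq b^{-p}\varphi(R)$.
* It passes from $R$ to any localization $R'$ of a ring $R[a_1,\dots,a_n]\subseteq K$. Indeed, $R'$ is generated as an $(R')^p$-module by the finitely many sets $a^\alpha R$, where $a^\alpha$ is a reduced monomial.

**Proposition 5.** *Let $R$ be an Abhyankar center of $v$. Every nonzero $K^p$-linear map $\varphi:K\to K^p$ that is bounded on $R$ attains its norm.*

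*Proof.* We may assume that $v$ is nontrivial and, after scaling, that $\varphi(R)\subseteq R^p$. Put
$$r=\operatorname{rr}\Gamma,\qquad s=\operatorname{trdeg}(\kappa/\kappa_R),\qquad d=\dim R=r+s.$$
The Frobenius powers $(\mathfrak n^n)^{[p]}$ are cofinal with the powers of $\mathfrak n$, and $\varphi$ preserves each of them. So $\varphi$ is $\mathfrak n$-adically continuous on $R$.

In Steps 1 and 2, $v$ has rank one. We then regard $\Gamma$ as a subgroup of $\mathbb R$. If $\varepsilon>0$ is the least value on $\mathfrak n$, then $v\ge n\varepsilon$ on $\mathfrak n^n$.

**Step 1: $v$ has rank one and $R$ is complete.**

By Cohen's structure theorem, $R$ is finite over a subring $A=k[[t_1,\dots,t_d]]$, where $k$ is a coefficient field. We pass to a cofinite subfield of $k$, a device familiar from the Hochster–Huneke $\Gamma$-construction.

Since $\kappa^p$ is finitely generated over $k^p$, Lemma 3 gives a field $k^p\subseteq k_1\subseteq k$ with $q=[k:k_1]<\infty$ and a basis $(b_\lambda)$ of $k_1/k^p$ that is independent over $\kappa^p$. Thus $(b_\lambda)$ is orthogonal over $K^p$. Put
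$$A_1=k_1[[t_1^p,\dots,t_d^p]],\qquad R_1=A_1[R^p]\subseteq R,\qquad M=\operatorname{Frac}R_1.$$
We will show that $K/M$ is finite and defectless.

Call a family $(f_\lambda)$ in $R$ *null* if, for each $n$, all but finitely many $f_\lambda$ lie in $\mathfrak n^n$. Expanding coefficients in the basis $(b_\lambda)$ writes every element of $A_1$ as $\sum b_\lambda a_\lambda^p$, with $(a_\lambda)$ a null family in $A$. Hence every element of $R_1$ has the form $\sum b_\lambda f_\lambda^p$, with $(f_\lambda)$ a null family in $R$.

For every null family,
$$v\Big(\sum_\lambda b_\lambda f_\lambda^p\Big)=\min_\lambda p\,v(f_\lambda). \tag{5}$$
This holds for finite sums by orthogonality, and the tails have arbitrarily large value. For the same reason, a nonzero such sum has the same initial form as a finite partial sum. It follows that
$$\Gamma_M=p\Gamma,\qquad \kappa_M=k_1\kappa^p.$$

Let $y$ be a transcendence basis of $\kappa/k$, and put $\ell=[\kappa:k(y)]$. Then $[\kappa:k_1(y^p)]=\ell p^sq$, while $[k_1\kappa^p:k_1(y^p)]\le\ell$. Since $\Gamma\cong\mathbb Z^r$, we obtain
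$$\langle K:M\rangle=p^r[\kappa:k_1\kappa^p]\ge p^dq. \tag{6}$$

Next, let $w_1,\dots,w_m\in R$ be a basis of $K$ over $\operatorname{Frac}A$. The $w_j^p$ are independent over $A_1$. To see this, suppose $\sum_jg_jw_j^p=0$, where $g_j=\sum_\lambda b_\lambda a_{j\lambda}^p$ with $a_{j\lambda}\in A$. By (5), $\sum_ja_{j\lambda}w_j=0$ for every $\lambda$, so all $a_{j\lambda}$ vanish.

Thus $[M:\operatorname{Frac}A_1]\ge m$. As $A$ is free of rank $p^dq$ over $A_1$, we have $[K:\operatorname{Frac}A_1]=mp^dq$. Hence $[K:M]\le p^dq$. Together with (6), this shows that $K/M$ is finite and defectless.

Choose a finite orthogonal basis $(z_j)$ of $K/M$. Multiplying by $p$-th powers, we may take $z_j\in R$. For each $j$, the ideal of $R$ generated by all the $\varphi(b_\lambda z_j)$ is generated by finitely many of them. Therefore
$$\gamma=\min_{j,\lambda}\big(v(\varphi(b_\lambda z_j))-v(z_j)\big)$$
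exists in $\Gamma\cup\{\infty\}$.

We claim that $v(\varphi(x))\ge v(x)+\gamma$ for all $x\in K$. After multiplying $x$ by a $p$-th power, we may write $x=\sum_jf_jz_j$ with $f_j=\sum_\lambda b_\lambda f_{j\lambda}^p\in R_1$. By orthogonality and (5),
$$v(x)=\min_{j,\lambda}\big(p\,v(f_{j\lambda})+v(z_j)\big).$$
By continuity,
$$\varphi(x)=\sum_{j,\lambda}f_{j\lambda}^p\,\varphi(b_\lambda z_j).$$
Each term has value at least $v(x)+\gamma$. Ideals of $R$ are closed, so the sum does too. This proves the claim.

Since $\varphi\ne0$, we have $\gamma<\infty$. Since $v(b_\lambda)=0$, the norm is attained at some $b_\lambda z_j$.

**Step 2: $v$ has rank one and $R$ is arbitrary.**

The continuous additive map $\theta=\varphi^{1/p}:R\to R$ extends to $\hat\theta:\hat R\to\hat R$, and
$$\hat\theta(a^px)=a\,\hat\theta(x)\qquad(a,x\in\hat R).$$
This forces $\hat R$ to be reduced. Indeed, choose $c\in R$ with $\theta(c)\ne0$. By flatness, $\theta(c)$ is a nonzerodivisor on $\hat R$. If $z^p=0$, then $z\theta(c)=\hat\theta(z^pc)=0$, so $z=0$.

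For $x\in\hat R$, choose $x_n\in R$ with $x-x_n\in\mathfrak n^n\hat R$. Either $v(x_n)\to\infty$, or $\operatorname{in}(x_n)$ is eventually constant. Put $\hat v(x)=\lim v(x_n)$, which is independent of the choices. Then $P=\hat v^{-1}(\infty)$ is prime and $P\cap R=0$.

The function $\hat v$ defines a valuation centered on $S=\hat R/P$, with the same value group and residue field as $v$. By (2), $\dim S\ge r+s=\dim\hat R$. So $P$ is a minimal prime and $S$ is an Abhyankar center of $\hat v$.

Let $f\in P$. Since $\hat R$ is reduced and $P$ is minimal, $gf=0$ for some $g\notin P$. Then $g\hat\theta(f)=\hat\theta(g^pf)=0$, so $\hat\theta(f)\in P$. Hence $\varphi$ extends to an $S^p$-linear map $\varphi':S\to S^p$.

By Step 1, $\hat v(\varphi'(x))-\hat v(x)$ attains a minimum $\gamma$ at some $c'\in\operatorname{Frac}S$. The value groups and residue fields agree, so there is $c\in K$ with $\hat v(c-c')>\hat v(c')$. Then
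$$\hat v(\varphi'(c-c'))>\hat v(c')+\gamma=\hat v(\varphi'(c')).$$
Therefore $v(\varphi(c))=v(c)+\gamma$, and $\varphi$ attains its norm at $c$.

**Step 3: arbitrary rank.**

The rank of $v$ is at most $r$, so we may induct on it. Assume it is at least two. Let $(W,\mathfrak m_W)$ be the rank-one valuation ring of $K$ containing $V$, with valuation $w$ and residue field $\bar K$. Let $\bar v$ be the valuation of $\bar K$ with ring $V/\mathfrak m_W$. It has smaller rank than $v$, and residue field $\kappa$.

Let $r_w$ and $\bar r$ be the rational ranks of $w$ and $\bar v$, so that $r=r_w+\bar r$. Put $Q=\mathfrak m_W\cap R$ and $t=\operatorname{trdeg}(\bar K/\kappa(Q))$, where $\kappa(Q)=\operatorname{Frac}(R/Q)$. Then
$$r_w+t\le\operatorname{ht}Q,\qquad \bar r+s\le\dim(R/Q)+t. \tag{7}$$
The first inequality is (2) for $R_Q$. The second is (2) for $R/Q$ combined with (1) for $\bar K/\kappa(Q)$. Adding them gives
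$$\dim R=r+s\le\operatorname{ht}Q+\dim(R/Q)\le\dim R.$$
So both inequalities in (7) are equalities. In particular, $R_Q$ is an Abhyankar center of $w$, and $\bar K/\kappa(Q)$ is finitely generated.

Choose $a_1,\dots,a_n\in V$ whose images generate $\bar K$ over $\kappa(Q)$. Let $R'$ be the localization of $R[a_1,\dots,a_n]$ at the contraction of $\mathfrak m$, and let $\bar R$ be its image in $\bar K$. Then $\bar R$ is a center of $\bar v$. The dimension inequality [M, Theorem 15.5] for $R/Q\subseteq\bar R$ gives
$$\dim\bar R+\operatorname{trdeg}(\kappa_{\bar R}/\kappa_R)\le\dim(R/Q)+t=\bar r+s.$$
Together with (2), this shows that $\bar R$ is an Abhyankar center of $\bar v$.

By Step 2 applied to $R_Q$, some $\psi=\varphi_{c_1}$ is a contraction for $w$. It induces a $\bar K^p$-linear map $\bar\psi:\bar K\to\bar K^p$ with $\bar\psi(1)=1$. Since $\psi$ is bounded on $R'$, the module $\psi(R')\subseteq W^p$ is finitely generated over $(R')^p$. Its image in $\bar K^p$ is $\bar\psi(\bar R)$, so $\bar\psi$ is bounded on $\bar R$.

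By induction, some $\bar\psi_{\bar c_2}$ is a contraction for $\bar v$. Lift $\bar c_2$ to $c_2\in W$. Both $c_2$ and $\psi(c_2)$ are units of $W$. Thus
$$\chi=\psi_{c_2}=\varphi_{c_1c_2}$$
is a contraction for $w$, and it induces $\bar\psi_{\bar c_2}$ on $\bar K$. The induced map preserves $\mathfrak m/\mathfrak m_W$, so $\chi(\mathfrak m)\subseteq\mathfrak m$. By Lemma 1(1), $\chi$ is a contraction for $v$. Hence $\varphi$ attains its norm at $c_1c_2$. ∎

*Proof of Theorem C.* Part (1) follows from Proposition 5, after multiplying $c$ by a $p$-th power to put it in $R$.

For (2), a splitting is a nonzero map $R\to R^p$. Also, every domain essentially of finite type over a complete Noetherian local ring of characteristic $p$ admits a nonzero $R^p$-linear map $R\to R^p$, by [DM1].

For (3), we may assume $v$ is nontrivial. Datta [D, §4] proved that an $F$-finite center is Abhyankar if and only if $[\Gamma:p\Gamma][\kappa:\kappa^p]=[K:K^p]$. Now apply Theorem A. ∎

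## 6. Function fields and sharpness

*Proof of Corollary D.* Every field is Frobenius split, so (1) follows from Theorem B(1). Part (2) follows from Theorem A, using case (b).

Consider (3). If $k$ is $F$-finite, split valuation rings are Abhyankar by Theorem B(2). If $\operatorname{trdeg}(K/k)\le1$, every valuation of $K/k$ is Abhyankar. It remains to construct a split, non-Abhyankar valuation ring when $k$ has an infinite $p$-basis $B$ and $n=\operatorname{trdeg}(K/k)\ge2$.

Choose distinct $a_1,a_2,\ldots\in B$, and put
$$\Omega=k((x)),\qquad y=\sum_{i\ge1}a_ix^i,\qquad K_0=k(x,y)\subseteq\Omega,$$
with the $x$-adic valuation. Let $(\partial_b)_{b\in B}$ be the derivations of $k$ dual to $B$, extended coefficientwise to $\Omega$. Together with $\partial/\partial x$, they show that $B\cup\{x\}$ is $p$-independent in $\Omega$.

Each element of $\Omega^p(B,x)$ is killed by all but finitely many $\partial_b$, whereas $\partial_{a_i}y=x^i$ for all $i$. Thus $y\notin\Omega^p(B,x)$, and $B\cup\{x,y\}$ is $p$-independent in $\Omega$. We draw two conclusions.

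* The element $y$ is transcendental over $k(x)$. Indeed, $\Omega/k(x)$ is separable, since the $p$-basis $B\cup\{x\}$ stays $p$-independent. If $y$ were algebraic, it would therefore lie in $k(x,y^p)\subseteq\Omega^p(B,x)$.
* The fields $K_0$ and $\Omega^p$ are linearly disjoint over $K_0^p$. Indeed, the reduced monomials in $B\cup\{x,y\}$ span $K_0$ over $K_0^p$ and are independent over $\Omega^p$.

Let $L/K_0^p$ be a finite subextension of $K_0/K_0^p$. Since $K_0^p$ is dense in $\Omega^p$, the field $L$ is dense in $L\Omega^p$. Finite extensions of complete discretely valued fields are defectless. Hence
$$\langle L:K_0^p\rangle=\langle L\Omega^p:\Omega^p\rangle=[L\Omega^p:\Omega^p]=[L:K_0^p].$$
By Theorem A(2)(b), the valuation ring of $K_0$ is split. Its value group is $\mathbb Z$ and its residue field is $k$.

Identify $x,y$ with the first two members of a transcendence basis $x,y,z_3,\dots,z_n$ of $K/k$. Give $K_0(z_3,\dots,z_n)$ the Gauss valuation, and extend it to $K$. Then $K/K_0$ is Abhyankar, so $V$ is split by Theorem B(1). But
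$$\operatorname{rr}\Gamma+\operatorname{trdeg}(\kappa/k)=1+(n-2)<n,$$
so $v$ is not an Abhyankar valuation of $K/k$. ∎

**Remark.** Let $V$ be an excellent DVR that is not Frobenius split, as constructed in [DM2]. The normalization of $V^p$ in any finite extension of $K^p$ is finite, so $K/K^p$ is defectless [B, VI, §8.5]. Hence the countability hypotheses in Theorem A(2) cannot be omitted. The same ring is its own Abhyankar center. So the existence of $\varphi$ in Theorem C(1) cannot be replaced by excellence and regularity of $R$.

## References

[A] S. Abhyankar, *On the valuations centered in a local domain*, Amer. J. Math. 78 (1956), 321–348.

[BCK] A. Blaszczok, P. Cubides Kovacsics and F.-V. Kuhlmann, *On valuation independence and defectless extensions of valued fields*, arXiv:1803.09821.

[B] N. Bourbaki, *Commutative Algebra, Chapters 1–7*, Springer, 1989.

[C] E. Canton, *Berkovich log discrepancies in positive characteristic*, arXiv:1711.03002.

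[D] R. Datta, *Frobenius splitting of valuation rings and $F$-singularities of centers*, Algebra Number Theory 15 (2021), no. 10; arXiv:1707.01649. Section numbers refer to the arXiv version.

[DM1] R. Datta and T. Murayama, *Excellence, $F$-singularities, and solidity*, with an appendix by K. E. Smith, arXiv:2007.10383.

[DM2] R. Datta and T. Murayama, *Tate algebras and Frobenius non-splitting of excellent regular rings*, J. Eur. Math. Soc. 25 (2023), 4291–4314.

[DS] R. Datta and K. E. Smith, *Frobenius and valuation rings*, Algebra Number Theory 10 (2016), 1057–1090; correction, ibid. 11 (2017), 1003–1007.

[K] F.-V. Kuhlmann, *Elimination of ramification I: the generalized stability theorem*, Trans. Amer. Math. Soc. 362 (2010); arXiv:1003.5678.

[M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[Y] J. Yu, *Frobenius finiteness and splitting for complete valuation rings of rank one in positive and mixed characteristic*, arXiv:2512.03952. An earlier version is titled *$\delta$-lifting and 1-dimensional analytic fields*.
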